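\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,amscd,a4wide}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Om}{\Omega^*}
\newcommand{\odd}{\mathrm{odd}}
\newcommand{\ev}{\mathrm{ev}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title{Cobordism of Classifying Spaces via Flag Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Deshpande's theorem that $\Om(BG)$ is isomorphic to
$MU^*(BG)$ when $G$ is $GL(n)$, $SL(n)$, $Sp(n)$, $O(n)$, $SO(2n+1)$, a finite
abelian group or the quaternion group of order $8$. We show that the
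isomorphism holds for every closed subgroup of a product of general linear
groups that has finitely many orbits on the flag variety. This covers the whole
list except the quaternion group, which follows by removing two points from a
projective line. The proof uses no Chow rings and none of the calculations of
$MU^*(BG)$ by Landweber, Wilson and Mesnaoui. We recover the presentations of
these rings afterwards.
\end{abstract}

\maketitle

\section{Introduction}

The algebraic cobordism $\Om(-)$ of Levine and Morel \cite{LM} is the
counterpart for smooth varieties of complex cobordism $MU^*(-)$. Over the
complex numbers there is a natural map from the first theory to the second. It
is bijective for a point, and one would like to know for which other spaces it
is bijective.

Totaro \cite{To} approximated the classifying space of a linear algebraic group
$G$ by smooth varieties in order to define its Chow ring. Deshpande \cite{De}
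used these approximations and the coniveau filtration to define $\Om(BG)$. His
main result is that
\begin{equation}\label{main}
\Omega^i(BG)\cong MU^{2i}(BG)\quad\text{and}\quad MU^{2i+1}(BG)=0
\qquad\text{for all } i\in\Z
\end{equation}
when $G$ is $GL(n)$, $SL(n)$, $Sp(n)$, $O(n)$, $SO(2n+1)$, a finite abelian
group, or the quaternion group $Q$ of order $8$. The isomorphism is the natural
ring homomorphism.

The proof in \cite{De} treats the groups separately and rests on two earlier
calculations for each. Generators of $\Om(BG)$ are lifted from the Chow ring
\cite{To,Pa,MV}. The relations are then read off from $MU^*(BG)$, which was
found by Landweber \cite{La} for abelian groups, by Wilson \cite{Wi} for $O(n)$
and by Mesnaoui \cite{Me} for $Q$. The theory was later developed by Heller and
Malag\'on-L\'opez \cite{HM} and by Krishna \cite{Kr}, who compares the two rings
with rational coefficients. Haution \cite[\S5]{Ha} computes the algebraic side
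for diagonalizable groups. We know of no earlier proof of \eqref{main} for
$O(n)$ or $Q$ that avoids the calculations just mentioned.

We prove \eqref{main} without them. Stated for towers of approximations, the
property \eqref{main} is unaffected by affine and projective bundles, and it
holds for a $G$-variety if it holds for a smooth closed subvariety and for its
complement. So we may replace the point by the flag variety, the flag variety by
its orbits if they are finite in number, and each stabilizer by its diagonal
part. The only calculation left is that the series $[m](t)$ is not a zero
divisor, and it takes one paragraph. This proves \eqref{main} for \emph{every
closed subgroup of a product of general linear groups with finitely many orbits
on the flag variety} [Theorem \ref{orbits}]. These subgroups include all of
Deshpande's groups other than $Q$, as well as $SO(2n)$ and products of such
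groups [Theorem \ref{classical}]. One more localization sequence gives $Q$
[Theorem \ref{quaternion}].

The tools are old. Quillen \cite{Qu} and Hopkins, Kuhn and Ravenel \cite{HKR}
used flag varieties to reduce to abelian stabilizers. Stratifications of
representations were used for Chow rings by Vezzosi and by Molina Rojas and
Vistoli (see \cite{MV}), and for $MU^*(BSO(2n))$ by Inoue and Yagita \cite{IY}.
The gain from stratifying the flag variety is that every stratum has even
cobordism, so there are no boundary maps to determine. The statement about
$[m](t)$ is a form of \cite[Lemma 5]{La}, also used in \cite{Ha}; we include a
proof.

Section 2 lists the general facts about cobordism that we assume. Section 3
defines $\Om(BG)$ and shows that the definition involves no choices. Section 4
sets up the comparison. We prove \eqref{main} for triangular groups in section
5, for the classical groups in section 6 and for $Q$ in section 7. Section 8,
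which is not needed for \eqref{main}, derives all the presentations given in
\cite{De}.

\section{Background on Algebraic Cobordism}

The base field $k$ has characteristic zero. Schemes are quasi-projective over
$k$, and smooth schemes are equidimensional. For smooth $X$ one puts
$\Omega^i(X)=\Omega_{\dim X-i}(X)$. This group is generated by the classes of
projective maps $Y\to X$ with $Y$ smooth of dimension $\dim X-i$. Inverse limits
and power series rings are formed degree by degree.

\subsection{The Lazard Ring}\label{lazard}
The ring $\Om(k)$ is the Lazard ring $\LL=\Z[\lambda_1,\lambda_2,\dots]$, with
$\deg\lambda_i=-i$. Let $[m](t)$ be the $m$-fold sum of $t$ under the universal
formal group law, so that $c_1(L^{\otimes m})=[m](c_1(L))$ for a line bundle
$L$. If $q>1$ is a power of a prime $p$, the coefficient of $t^q$ in $[p](t)$ is
\[
\pm(p^{q-1}-1)\lambda_{q-1}+(\text{a polynomial in }\lambda_1,\dots,\lambda_{q-2}).
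\]
Indeed, modulo decomposables the standard embedding $\LL\to\Z[b_1,b_2,\dots]$
sends this coefficient to $(p^q-p)b_{q-1}$ and sends $\lambda_{q-1}$ to
$\pm p\,b_{q-1}$ \cite[II.7]{Ad}.

\subsection{Localization}\label{loc}
For $Z$ closed in $X$, the sequence
$\Omega_*(Z)\to\Omega_*(X)\to\Omega_*(X-Z)\to0$ is exact \cite[3.2.7]{LM}.

\subsection{Bundles}\label{bundles}
An \emph{affine bundle} is a torsor under a vector bundle. Pull-back along an
affine bundle is bijective \cite[3.6.3]{LM}. Let $E$ be a vector bundle of rank
$r$ on a smooth $X$. Then $\Om(\PP(E))$ is free over $\Om(X)$ on
$1,\xi,\dots,\xi^{r-1}$, where $\xi=c_1(\mathcal O(1))$ \cite[3.5.2]{LM}. If
$i:Z\to X$ is the zero scheme of a section of $E$ transversal to the zero
section, then $i_*i^*$ is multiplication by $c_r(E)$ \cite[6.6.7]{LM}.

\subsection{The Degree Formula}\label{degree}
For each integral closed subscheme $Z$ of a scheme $X$, choose a projective
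birational map $\widetilde Z\to Z$ with $\widetilde Z$ smooth. The classes
$[\widetilde Z\to X]$ generate the $\LL$-module $\Omega_*(X)$
\cite[4.4.7]{LM}.

\subsection{Complex Cobordism}\label{mu}
For $X$ smooth over $\C$ write $MU^*(X)=MU^*(X(\C))$. There is a ring
homomorphism $\theta:\Om(X)\to MU^{\ev}(X)$ which doubles degrees and commutes
with pull-backs, projective push-forwards and Chern classes \cite[1.2.10]{LM}.
For a point, $\theta$ is bijective and $MU^{\odd}=0$ \cite[II.8]{Ad}. The
statements of \ref{bundles} also hold for $MU^*$. A smooth closed $Z\subset X$
of codimension $c$ has a Gysin exact sequence
\[
\cdots\to MU^{i-2c}(Z)\to MU^i(X)\to MU^i(X-Z)\to MU^{i-2c+1}(Z)\to\cdots,
\]
which is natural for maps transversal to $Z$.

\section{The Coniveau Filtration}

Here we recall the definition of $\Om(BG)$ and prove the independence theorem of
\cite{De} on which it rests. For smooth $X$, let $F^j\Om(X)$ consist of the
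classes that vanish on the complement of some closed subset of codimension at
least $j$. The following known description shows that $F^j$ depends only on the
graded $\LL$-module $\Om(X)$.

\begin{Lemma}\label{coniveau}
$F^j\Om(X)$ is the $\LL$-submodule generated by the elements of degree at least
$j$. In particular all pull-backs preserve $F^j$, and $F^j\Om(X)=0$ for
$j>\dim X$.
\end{Lemma}

\begin{proof}
A class $[Y\to X]$ of degree at least $j$ vanishes off the image of $Y$, which
has codimension at least $j$. Conversely, by \ref{loc} an element of $F^j$ comes
from $\Omega_*(S)$ with $\dim S\le\dim X-j$. By \ref{degree} this module is
generated in dimensions at most $\dim S$.
\end{proof}

Let $G$ be a linear algebraic group. Call an invariant open subset $U$ of a
representation $V$ \emph{$j$-admissible} if $V-U$ has codimension at least $j$
and $G$ acts freely on $U$ with a smooth quasi-projective quotient.

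\begin{Theorem}\label{independent}
Up to canonical isomorphism, the graded ring $Q^j(G)=\Om(U/G)/F^j$ is the same
for all $j$-admissible $U$.
\end{Theorem}

\begin{proof}
We use the double fibration, as in \cite{To,De}. Let $U'\subset V'$ be
$j$-admissible too. Then $(U\times U')/G$ is open in the vector bundle
$(U\times V')/G$ over $U/G$, with complement of codimension at least $j$. So
$\Om(U/G)\to\Om((U\times U')/G)$ is onto, and its kernel lies in the submodule
generated in degrees at least $j$. By Lemma \ref{coniveau} it is bijective
modulo $F^j$. The same holds for $U'$. Pulling back to a triple product shows
that these identifications are transitive.
\end{proof}

Any equivariant map $U\to U'$ induces the canonical isomorphism, since its graph
is a section of $U\times U'\to U$. A $(j+1)$-admissible set is $j$-admissible,
so there are surjections $Q^{j+1}(G)\to Q^j(G)$. Deshpande's definition is
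\[
\Om(BG)=\varprojlim_j Q^j(G).
\]

\section{Good Varieties}

From now on $k=\C$. In this section we restate \eqref{main} in a form that is
suited to exact sequences, by postponing the inverse limit.

A tower $(A_N)$ of graded abelian groups is \emph{null} if for each $N$ some
transition map $A_{N'}\to A_N$ is zero. Null towers are closed under subobjects,
quotients and extensions. We may therefore chase diagrams in the abelian
category of towers modulo null towers, whose isomorphisms we call
\emph{pro-isomorphisms}. A pro-isomorphism preserves $\varprojlim$ and
$\varprojlim^1$, because both vanish on null towers.

Fix $\Gamma=GL(n_1)\times\dots\times GL(n_r)$ and put $\nu=\max n_i$. For
$N\ge\nu$ let $U_N$ be the space of $r$-tuples of injective linear maps
$\C^{n_i}\to\C^N$. For a closed subgroup $G\subset\Gamma$ put $B_NG=U_N/G$. This
is a homogeneous space under $GL(N)^r$, so it is smooth and quasi-projective,
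and $U_N$ is $(N-\nu+1)$-admissible. The surjections
\begin{equation}\label{pro}
\Om(B_NG)\to Q^{N-\nu+1}(G)
\end{equation}
have null kernel by Lemma \ref{coniveau}. Thus they form a pro-isomorphism, as
was noted in \cite{HM}.

By a \emph{$G$-variety} we mean a smooth, invariant, locally closed subvariety
$X$ of the projective space of a representation of $G$. It need not be
connected. Put $X_N=(X\times U_N)/G$, a smooth subvariety of a projective bundle
over $B_NG$. The inclusions $\C^N\subset\C^{N+1}$ induce maps $X_N\to X_{N+1}$.

\begin{Definition}
A $G$-variety $X$ is \emph{good} if $\theta:\Om(X_N)\to MU^{\ev}(X_N)$ is a
pro-isomorphism and the tower $MU^{\odd}(X_N)$ is null. The subgroup
$G\subset\Gamma$ is \emph{good} if the point is a good $G$-variety.
\end{Definition}

Since $(G/H)_N=B_NH$, an orbit $G/H$ is good exactly when the group $H$ is good.
Conjugation in $\Gamma$ preserves goodness.

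\begin{Lemma}\label{limit}
A good group satisfies \eqref{main}.
\end{Lemma}

\begin{proof}
The connectivity of $U_N(\C)$ tends to infinity, so $BG$ is the homotopy colimit
of the $B_NG$. By \eqref{pro}, the tower $MU^*(B_NG)$ is pro-isomorphic to the
tower of the $Q^j(G)$, placed in even degrees. The latter has surjective
transition maps, so its $\varprojlim^1$ vanishes. Milnor's exact sequence gives
$MU^*(BG)=\varprojlim MU^*(B_NG)\cong\varprojlim Q^j(G)$.
\end{proof}

\begin{Lemma}\label{rules}
Let $X$ be a $G$-variety, $Z\subset X$ a closed $G$-subvariety, and $Y=X-Z$.
\begin{enumerate}
\item[(a)] Let $X'\to X$ be a map of $G$-varieties. Suppose that the maps
$X'_N\to X_N$ are affine bundles, or that $X'=\PP(E)$ for an equivariant vector
bundle $E$ of positive rank. Then $X'$ is good if and only if $X$ is good.
\item[(b)] If $Z$ and $Y$ are good, so is $X$.
\item[(c)] If $Z$ and $X$ are good, then $\theta$ is a pro-isomorphism for $Y$.
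Up to regrading, $MU^{\odd}(Y_N)$ is then pro-isomorphic to the kernel of
$\Omega_*(Z_N)\to\Omega_*(X_N)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) By \ref{bundles}, in both theories the tower of $X'$ is a direct sum of one
or more shifted copies of the tower of $X$, compatibly with $\theta$.

For (b) and (c), note that $X_N\to X_{N+1}$ is transversal to $Z_{N+1}$, with
preimage $Z_N$. So we have a commutative diagram of towers with exact rows:
\[
\begin{CD}
@. \Om(Z_N) @>>> \Om(X_N) @>>> \Om(Y_N) @>>> 0\\
@. @V{\theta}VV @V{\theta}VV @V{\theta}VV @.\\
MU^{\odd}(Y_N) @>{\partial}>> MU^{\ev}(Z_N) @>>> MU^{\ev}(X_N) @>>>
MU^{\ev}(Y_N) @>>> MU^{\odd}(Z_N).
\end{CD}
\]
We work modulo null towers. In (b) the odd groups of $Z$ and $Y$ vanish, and
hence so do those of $X$. The lower row is then short exact, and the snake lemma
shows that the middle $\theta$ is an isomorphism. In (c) the first two vertical
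maps are isomorphisms, and the third is the induced map of cokernels. Moreover
$\partial$ is injective, because the odd groups of $X$ vanish.
\end{proof}

Part (b) is the usual argument for cellular varieties, as in \cite[\S6]{De}.
Orbits will take the place of cells.

\section{Abelian and Triangular Groups}

Let $T\subset\Gamma$ be the diagonal torus and $\Lambda\subset\Gamma$ the group
of unipotent upper triangular matrices. We show that every closed subgroup of
the Borel subgroup $T\Lambda$ is good.

\begin{Lemma}\label{unipotent}
A closed subgroup $H\subset T\Lambda$ is good if and only if its image $D$ in
$T$ is good.
\end{Lemma}

\begin{proof}
Choose closed subgroups $\Lambda=\Lambda_0\supset\dots\supset\Lambda_e=1$,
normal in $T\Lambda$, with $\Lambda_i/\Lambda_{i+1}\cong\G_a$. The variety
$H\Lambda_i/H\Lambda_{i+1}$ is homogeneous under $\G_a$, so it is a point or
$\A^1$. Automorphisms of $\A^1$ are affine, so
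$B_N(H\Lambda_{i+1})\to B_N(H\Lambda_i)$ is an affine bundle. By Lemma
\ref{rules}(a), $H$ is good if and only if $H\Lambda$ is. The same applies to
$D$, and $D\Lambda=H\Lambda$.
\end{proof}

\begin{Lemma}\label{regular}
Let $M$ be a finitely presented $\LL$-module and let $m\ge1$. There is an
$h\ge0$ such that, for all $N$ and all $f\in M[t]$,
\[
[m](t)\cdot f\equiv0 \pmod{t^{N+h}}\quad\text{implies}\quad f\equiv0\pmod{t^N}.
\]
\end{Lemma}

\begin{proof}
The assertion passes to an extension of two modules, on adding their values of
$h$. A presentation of $M$ is defined over some noetherian ring
$\LL_0=\Z[\lambda_1,\dots,\lambda_c]$, over which $\LL$ is free. So $M$ has a
finite filtration with quotients of the form
$A=(\LL_0/\mathfrak p)[\lambda_{c+1},\lambda_{c+2},\dots]$, with $\mathfrak p$
prime. As $A$ is a domain, it suffices to show that $[m](t)$ is nonzero over
$A$; we can then take $h$ to be its order.

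Orders multiply under composition, so we may assume that $m$ is a prime $p$. If
$p\ne0$ in $A$, the linear term of $[p](t)$ is nonzero. If $p=0$ in $A$, take a
power $q$ of $p$ with $q-1>c$. By \ref{lazard} the coefficient of $t^q$ is
$\pm\lambda_{q-1}$ plus a polynomial in earlier variables, which is nonzero in
$A$.
\end{proof}

By the Smith normal form, any closed subgroup of $T$ becomes
\[
D_s=\mu_{m_1}\times\dots\times\mu_{m_s}\times\G_m^{d-s}
\]
in suitable coordinates $T\cong\G_m^d$. Let $t_i$ be the first Chern class of
the $i$th coordinate character.

\begin{Theorem}\label{triangular}
Every closed subgroup of $T\Lambda$ is good. Moreover
\[
\Om(BD_s)=\LL[[t_1,\dots,t_d]]/([m_1](t_1),\dots,[m_s](t_s)).
\]
\end{Theorem}

\begin{proof}
By Lemma \ref{unipotent} we need only treat $D_s$. We show by induction on $s$
that $D_s$ is good and that $\Om(B_ND_s)$ is pro-isomorphic, over
$\LL[[t_1,\dots,t_d]]$, to
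\[
A^s_N=\LL[t_1,\dots,t_d]/(t_1^N,\dots,t_d^N,[m_1](t_1),\dots,[m_s](t_s)).
\]

The variety $B_N(T\Lambda)$ is a product of partial flag varieties, so it is
built from a point by projective bundles. By \ref{bundles} and \ref{mu} the
group $T\Lambda$ is good, and hence so is $D_0=T$. The $j$-admissible set
$(\C^j-0)^d$ has quotient $(\PP^{j-1})^d$, which gives
$Q^j(T)=\LL[t_1,\dots,t_d]/(t_1,\dots,t_d)^j$. With \eqref{pro} this settles the
case $s=0$.

For the inductive step put $t=t_{s+1}$ and $m=m_{s+1}$. Let $D_s$ act on
$X=\A^1$ by the $m$th power of the $(s+1)$st coordinate, and let $Z=\{0\}$. Then
$Z$ and $X$ are good, and $X-Z=D_s/D_{s+1}$. By \ref{bundles}, the push-forward
from $Z_N$ to $X_N$ corresponds to multiplication by $[m](t)$ on the tower
$A^s_N$. Its cokernel is $A^{s+1}_N$, which identifies $\Om(B_ND_{s+1})$.

We claim that its kernel is null. Fix $N$ and write $A^s_N=M[t]/(t^N)$, with $M$
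finitely presented over $\LL$. Take $h$ from Lemma \ref{regular}. The map
$A^s_{N+h}\to A^s_N$ factors through $M[t]/(t^{N+h})$, so it kills every element
annihilated by $[m](t)$. This proves the claim, and $D_{s+1}$ is good by Lemma
\ref{rules}(c).

Finally, $0\to A^s\to A^s\to A^{s+1}\to0$ is exact modulo null towers, and
$\varprojlim^1A^s=0$. So $\varprojlim A^{s+1}=(\varprojlim A^s)/([m](t))$, which
gives the formula.
\end{proof}

The case $s=d$ is Deshpande's theorem for finite abelian groups, including the
presentation.

\section{Classical Groups}

The flag variety of $\Gamma$ is $\Gamma/T\Lambda$, the product of the varieties
of complete flags in the spaces $\C^{n_i}$. We prove the general criterion and
then check it for the classical groups.

\begin{Theorem}\label{orbits}
A closed subgroup $G\subset\Gamma$ with finitely many orbits on the flag variety
is good, and so satisfies \eqref{main}.
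\end{Theorem}

\begin{proof}
The stabilizer of a flag is conjugate to a subgroup of $T\Lambda$, so every
orbit is good by Theorem \ref{triangular}. A nonempty invariant open subset of
the flag variety contains an orbit that is closed in it. By Lemma \ref{rules}(b)
and induction on the number of orbits, every invariant open subset is good. In
particular the flag variety is good. It is built from the point by equivariant
projective bundles, so the point is good by Lemma \ref{rules}(a).
\end{proof}

The next lemma is a classical case of the finiteness theorem for symmetric
subgroups \cite{Sp}.

\begin{Lemma}\label{forms}
The isometry group of a nondegenerate symmetric or alternating form on a complex
vector space $V$ has finitely many orbits on the complete flags in $V$.
\end{Lemma}

\begin{proof}
It suffices to show that every flag $(V_i)$ has an adapted basis whose Gram
matrix has entries in $\{0,\pm1\}$, since two bases with the same Gram matrix
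differ by an isometry. Let $e$ span $V_1$, and let $l$ be least with
$V_l\not\subset e^\perp$. If $l=1$, scale $e$ so that $\langle e,e\rangle=1$ and
put $P=\C e$. If $l>1$, choose $f\in V_l$ with $\langle e,f\rangle=1$, add a
multiple of $e$ to make $f$ isotropic, and put $P=\C e+\C f$. In both cases
$V=P\oplus P^\perp$. For $i\ge l$ we have $P\subset V_i$, and for $i<l$ the
projection of $V_i$ to $P$ lies in $\C e$. Hence
$V_i=(V_i\cap P)\oplus(V_i\cap P^\perp)$ for all $i$. Now apply induction to the
induced flag of $P^\perp$.
\end{proof}

\begin{Theorem}\label{classical}
The isomorphism \eqref{main} holds for $GL(n)$, $SL(n)$, $Sp(n)\subset GL(2n)$,
$O(n)$, $SO(n)$, finite abelian groups, and all finite products of these groups.
\end{Theorem}

\begin{proof}
The groups $GL(n)$ and $SL(n)$ are transitive on flags. Lemma \ref{forms}
applies to $Sp(n)$ and $O(n)$, and $SO(n)$ has index two in $O(n)$. A finite
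cyclic group lies in $GL(1)$, whose flag variety is a point. The hypothesis of
Theorem \ref{orbits} is preserved by products.
\end{proof}

\section{The Quaternion Group}

Take $\Gamma=GL(2)$, and let $x,y$ be the standard basis of $\C^2$. Let $S$ be
the diagonal torus of $SL(2)$. Its normalizer $K$ in $SL(2)$ is generated by $S$
and the element $w:x\mapsto y,\ y\mapsto-x$. The quaternion group $Q$ is
generated by $w$ and $\mu_4\subset S$.

\begin{Lemma}\label{oddQ}
The tower $MU^{\odd}(B_NQ)$ is null.
\end{Lemma}

\begin{proof}
The group $Q$ acts freely on the unit sphere of $\C^2$, so there is a Gysin
sequence $H^{p-4}(BQ)\to H^p(BQ)\to H^p(S^3/Q)$ in integral cohomology. For odd
$p$ the middle group is finite and the last is torsion-free. By induction
$H^{\odd}(BQ)=0$.

Fix $N$ and let $d$ be the real dimension of $B_NQ$. For large $N'$, the space
$B_{N'}Q$ has no odd cohomology in degrees at most $d$. The coefficients of $MU$
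are free abelian and even. So by the Atiyah--Hirzebruch spectral sequence, every
class in $MU^{\odd}(B_{N'}Q)$ vanishes on the $d$-skeleton. By cellular
approximation it vanishes on $B_NQ$.
\end{proof}

\begin{Theorem}\label{quaternion}
The group $Q$ is good, and so satisfies \eqref{main}.
\end{Theorem}

\begin{proof}
The group $K$ has two orbits on the flag variety $\PP(\C^2)$, so it is good.
Hence so is the $K$-variety $X=\PP(\C x^2\oplus\C y^2)$. The closed orbit
$Z=\{[x^2],[y^2]\}=K/S$ is good because $S$ is. The complement of $Z$ is the
orbit of $[x^2+y^2]$, and the stabilizer of this point is $Q$. By Lemma
\ref{rules}(c), $\theta$ is a pro-isomorphism for $B_NQ$. Lemma \ref{oddQ}
completes the proof.
\end{proof}

This establishes \eqref{main} for all the groups of \cite{De}.

\section{Generators and Relations}

We now recover the remaining presentations in \cite{De}. By \eqref{main} we may
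work in whichever theory is more convenient. In a ring $\LL[[y_1,\dots,y_r]]$
with variables of positive degree, the \emph{weight} of a term
$\lambda y^\alpha$, with $\lambda\in\LL$, is the degree of $y^\alpha$. Each
homogeneous component is complete for the filtration by weight. For homogeneous
$f$, let $\bar f\in\Z[y_1,\dots,y_r]$ be the part of weight $\deg f$; all other
terms have higher weight. The next lemma is standard.

\begin{Lemma}\label{lift}
Let $y_1,\dots,y_r\in MU^*(BG)$ be Chern classes, and let
$f_1,\dots,f_s\in R=\LL[[y_1,\dots,y_r]]$ be homogeneous relations among them.
If $H^*(BG;\Z)=\Z[y_1,\dots,y_r]/(\bar f_1,\dots,\bar f_s)$, then
$MU^*(BG)=R/(f_1,\dots,f_s)$.
\end{Lemma}

\begin{proof}
The Atiyah--Hirzebruch spectral sequence lies in even degrees and so collapses.
Thus the skeletal filtration of $MU^*(BG)$ is complete and separated, with
associated graded ring $\LL\otimes H^*(BG;\Z)$. The complex
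$R^{\oplus s}\to R\to MU^*(BG)\to0$ given by the $f_i$ is therefore exact on
associated graded groups. By completeness it is exact.
\end{proof}

The groups $GL(n)$, $SL(n)$ and $Sp(n)$ have classifying spaces with polynomial
cohomology, so
\begin{gather*}
\Om(BGL(n))=\LL[[c_1,\dots,c_n]],\qquad \Om(BSL(n))=\LL[[c_2,\dots,c_n]],\\
\Om(BSp(n))=\LL[[c_2,c_4,\dots,c_{2n}]].
\end{gather*}

For $Q$, let $L$ and $L'$ be distinct nontrivial characters and let $V=\C^2$.
Put $a=c_1(L)$, $b=c_1(L')$ and $z=c_2(V)$. Consider the five series
\begin{equation}\label{five}
\begin{gathered}
{[2](a)},\qquad [2](b),\qquad c_2(L\otimes V)-z,\qquad c_2(L'\otimes V)-z,\\
c_2(V\otimes V)-c_2(L\oplus L'\oplus(L\otimes L')),
\end{gathered}
\end{equation}
computed in $MU^*(B(\G_m^2\times SL(2)))=\LL[[a,b,z]]$. They vanish on $BQ$, by
the character table of $Q$. Their reductions are $2a$, $2b$, $a^2$, $b^2$ and
$4z-ab-(a+b)^2$. By \cite[\S13]{At},
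\[
H^*(BQ;\Z)=\Z[a,b,z]/(2a,2b,8z,a^2,b^2,ab-4z),
\]
and the five reductions generate this ideal. So $\Om(BQ)$ is the quotient of
$\LL[[a,b,z]]$ by \eqref{five}. These are the first five relations of \cite{De}.
The sixth, $c_2(V^{\oplus4})=c_2(V^{\otimes3})$, holds in this ring and is
therefore a consequence of them.

We turn to the orthogonal groups. Let $R=\LL[[c_1,\dots,c_n]]$, and let
$c_i^*\in R$ be the $i$th Chern class of the dual of the standard representation
$V$. Then $c_i^*$ is $(-1)^ic_i$ plus terms of higher weight. Put
$\delta_i=c_i-c_i^*$ and $J=(\delta_1,\dots,\delta_n)$. The next lemma serves
only to replace the closure of $J$ by $J$ itself.

\begin{Lemma}\label{closed}
The ideal $J$ is closed for the weight filtration.
\end{Lemma}

\begin{proof}
Let $P=\bigoplus Re_i$, with $e_i$ of degree and weight $i$, and define
$\varphi:P\to R$ by $\varphi(e_i)=\delta_i$. Then $\gr\varphi$ sends $e_i$ to
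$2c_i$ for odd $i$ and to $0$ for even $i$. So its kernel is generated by the
elements $c_le_i-c_ie_l$ with $i,l$ odd, and the $e_i$ with $i$ even. Twice each
generator is the leading term of an element of $\ker\varphi$. For the first
kind, take $\delta_le_i-\delta_ie_l$. For the second, expand term by term to get
$2\delta_i=\delta_i(c)-\delta_i(c^*)=\sum_l g_l\delta_l$. As $\delta_i$ has
weight greater than $i$, so does $\sum_l g_le_l$, and we take
$2e_i-\sum_l g_le_l$.

Put $M=P/\ker\varphi$, with the quotient filtration $M_{\ge j}$. We have shown
that $2$ kills the kernel of $\gr M\to\gr R$. Hence the kernel of
$M/M_{\ge j}\to R/R_{\ge j}$ is finite in each degree. If a homogeneous $f$ lies
in the closure of $J$, its preimages in the groups $M/M_{\ge j}$ form an inverse
system of nonempty finite sets. A compatible family of preimages therefore
exists. It lifts to $P$ by completeness, so $f\in J$.
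\end{proof}

\begin{Theorem}
$\Om(BO(n))=\LL[[c_1,\dots,c_n]]/(c_i-c_i^*:1\le i\le n)$. For odd $n$,
\[
\Om(BSO(n))=\LL[[c_2,\dots,c_n]]/(c_i-c_i^*:2\le i\le n).
\]
\end{Theorem}

\begin{proof}
We use the resolution of the discriminant that Pandharipande \cite[\S1]{Pa} used
for Chow rings. Let $Y=B_NGL(n)$ be the Grassmannian, with tautological bundle
$V$. Let $E$ be the total space of $\Sym^2V^*$, and $\Delta\subset E$ the locus
of degenerate forms. Then $B_NO(n)=E-\Delta$. We claim that the surjection
$\Om(Y)=\Om(E)\to\Om(E-\Delta)$ has kernel $J\Om(E)$. It kills $J$, since
$V\cong V^*$ on $E-\Delta$.

For the converse, let $\ell\subset V$ be the tautological line on the bundle of
lines $\PP(V)$, and put
\[
\widetilde\Delta=\{(\ell,q):q(\ell,-)=0\}\ \subset\ \widetilde E=\PP(V)\times_YE.
\]
A degenerate form over a field has a line in its radical. So every integral
closed subscheme of $\Delta$ is the birational image of one in
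$\widetilde\Delta$, and $\Omega_*(\widetilde\Delta)\to\Omega_*(\Delta)$ is onto
by \ref{degree}. Now $\widetilde\Delta$ is the kernel of a surjection
$\widetilde E\to\ell^*\otimes V^*$ of vector bundles on $\PP(V)$. By
\ref{bundles}, the image of $\Omega_*(\widetilde\Delta)$ in $\Om(\widetilde E)$
is the ideal generated by $c_n(\ell^*\otimes V^*)$. Modulo $J$ this class equals
$c_n(\ell^*\otimes V)$, which is zero because $\ell^*\otimes V$ has a nowhere
vanishing section. By the projection formula, the image of $\Omega_*(\Delta)$
lies in $J\Om(E)$. This proves the claim.

The tower $\Om(Y)$ is pro-isomorphic to $MU^*(Y)$, hence to the tower of
quotients of $R=MU^*(BGL(n))$ by the skeletal filtration, which is the weight
filtration. In the limit, $\Om(BO(n))$ is the quotient of $R$ by the closure of
$J$. By Lemma \ref{closed} it is $R/J$.

Let $n$ be odd, and put $\gamma=c_1(\det V)\in R$. The homomorphism
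$g\mapsto\det(g)g$ retracts $O(n)$ onto $SO(n)$. So $R\to MU^*(BSO(n))$ is onto,
and it kills $J$ and $\gamma$. If it kills $f$, then pulling back along the
retraction shows that $f(c(V\otimes\det V))\in J$. This series is congruent to
$f$ modulo $\gamma$, so the kernel is $J+(\gamma)$. Since $\gamma$ is $c_1$ plus
terms of higher weight, $R/(\gamma)=\LL[[c_2,\dots,c_n]]$. In this ring $c_1$ is
a series in $c_2,\dots,c_n$. Duality preserves the ideal $(\gamma)$, so $c_1^*$
is the same series in $c_2^*,\dots,c_n^*$. Hence the relation $\delta_1$ follows
from the others.
\end{proof}

\end{document}
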